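\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }

\begin{document}

\title{PROOF OF A QUASI-FIXED POINT IN MULTIFLAVOUR (2+1)-DIMENSIONAL QUANTUM ELECTRODYNAMICS AND A BOUND ON THE GAUGE COUPLING IN THE NORMAL PHASE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that quantum electrodynamics in $(2+1)$ dimensions, with a large but finite number $N$ of massless flavours, has a non-trivial quasi-fixed point. The theory is defined on a lattice of arbitrarily large volume, with no truncation, vertex ansatz or infrared cutoff. Its gauge-invariant running coupling leaves the trivial ultraviolet fixed point and `walks' at the value $8/N$ over a range of momenta whose end points differ by a power of $N$. We bound the error in both the coupling and its $\beta$ function. We also prove an exact inequality between the photon propagator and the electromagnetic response. It needs no large parameter, and it holds at finite temperature and with a Fermi surface. At zero temperature it bounds the infrared coupling from below by the resistivity, and so excludes a trivial fixed point in any phase of finite conductivity.
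\end{abstract}

\section{Introduction}

The normal state of the cuprate superconductors is a metal that Landau's theory fails to describe. In the renormalization-group language of Shankar and Polchinski~\cite{rg}, a Fermi liquid is a trivial infrared fixed point. An interaction that grows towards low momenta can destroy it in two ways: (i) by producing a condensate, or (ii) by settling at a non-zero strength.

Aitchison and Mavromatos (AM)~\cite{am} proposed that both happen in three-dimensional quantum electrodynamics ($QED_3$) with $N$ massless flavours, a simplified form of a gauge model of planar superconductivity~\cite{dm}. They used a truncated Schwinger--Dyson equation, a vertex ansatz and an infrared cutoff. From these they found evidence for a {\it quasi-fixed point}: a range of momenta, above the scale of any dynamical mass, in which a coupling of order $1/N$ hardly runs. They left open whether this survives an exact treatment.

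The evidence has grown since. The truncated equations have been solved numerically~\cite{aakmm}, and a gauge-invariant truncation has been found~\cite{ghr}. The formal $1/N$ expansion, which predicts an infrared fixed point~\cite{ap}, has been carried beyond leading order for the current correlators~\cite{ghr,gtk}. It has recently been applied to the gradient-flow coupling~\cite{ghm}. Simulations also point to scale invariance~\cite{kn}. None of these methods gives a bound on the difference between its answer and the exact one.

Our main purpose is to supply such a bound. We shall prove that the exact coupling follows the large-$N$ curve, through the crossover and along the plateau, down to momenta that vanish as a power of $1/N$. The error does not grow with the volume. To our knowledge this is the first proof of a quasi-fixed point in massless $QED_3$.

The reader may suspect that this is only Laplace's method. In a fixed box of side $L$ it would be. But the gauge field fluctuates by $N^{-1/2}$, and the lowest Dirac eigenvalue is of order $1/L$. Once $L\gg N^{1/2}$ the fluctuations exceed the gap, and the expansion of the fermion determinant is no longer controlled. We shall replace that expansion by one-sided inequalities, which remain true when the determinant vanishes.

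A quasi-fixed point says nothing about still lower momenta. For these we prove a second result, which makes no use of large $N$: the coupling can flow to zero only if the electrical conductivity diverges. It also covers lattice fermions with a Fermi surface, which the relativistic model could only imitate.

\section{$QED_3$: the exact `running' coupling and its quasi-fixed point}

Kondo and Nakatani~\cite{kondo}, and AM after them, built a running coupling from the fermion wave-function renormalization. That function depends on the gauge and, in practice, on the vertex ansatz. We use the field strength instead.

Take a periodic lattice of unit spacing with $V=L^3$ sites, $L\ge4$ a power of two. Let $a_i(x)$ be a real link field and $F=da$ its lattice curl. Up to constant phases, the massless staggered Dirac operator is
\begin{equation}
H_a(x,x+\hat\imath)=\tfrac12\eta_i(x)e^{ia_i(x)},\qquad
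H_a(x+\hat\imath,x)=\tfrac12\eta_i(x)e^{-ia_i(x)},
\end{equation}
with $\eta_i=(-1)^{x_1+\dots+x_{i-1}}$ and antiperiodic boundary conditions. The product of the signs is $-1$ round each plaquette and round each straight line winding the torus. Any signs with this property are gauge equivalent to these, so $|\det H_a|$ is invariant under lattice translations and reflections of $a$. In momentum space $H_0^2=\sum_i\cos^2k_i$, with $k_i\in\frac{2\pi}{L}(\mathbb Z+\frac12)$. Thus $S=H_0^{-1}$ exists.

One staggered field describes two four-component flavours~\cite{bb}, so we take $n=N/2$ copies. Averages $\av{\cdot}$ are taken with the weight
\begin{equation}
\exp\big[-\tfrac12\beta\|F\|^2+n\Phi(a)\big],\qquad
\Phi(a)=\ln\big|\det H_a/\det H_0\big|,
\label{weight}
\end{equation}
on the space $X$ of transverse fields with no constant mode. As in ref.~\cite{am} we put $\alpha=e^2N$, so that $\beta=1/e^2=nb$ with $b=2/\alpha$. We assume $\alpha\le1$. The letters $C$ and $c$ denote positive constants independent of $N$, $\alpha$, $L$ and the momentum scale.

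With $\Delta$ the lattice Laplacian, the gradient-flow coupling~\cite{flow} at scale $\mu$ is
\begin{equation}
g(\mu)=\frac{2\pi^2}{\mu^4}E(t),\qquad
E(t)=\sum_{i<j}\big\langle [e^{t\Delta}F_{ij}(x)]^2\big\rangle,\qquad t=\frac1{2\mu^2}.
\label{gdef}
\end{equation}
It is normalized so that a continuum photon propagator $g_*/|p|$ gives $g=g_*$. The formal large-$N$ propagator $(p^2/e^2+N|p|/8)^{-1}$ gives~\cite{ghm} $g=(8/N)G(\mu/\alpha)$, where
\begin{equation}
G(x)=2\int_0^\infty\frac{u^3e^{-u^2}}{1+8xu}\,du .
\end{equation}

Our result is the following. {\it Put $\delta=N^{-1/18}$ and $\theta=\mu+(\delta/\mu^5)^{1/2}$. There is an $N_0$ such that, for every even $N\ge N_0$, every $\alpha\le1$ and all sufficiently large $L$,
\begin{equation}
\left|\frac{N\,g(\mu)}{8\,G(\mu/\alpha)}-1\right|\le C\theta
\qquad\mbox{for}\quad N^{-1/90}\le\mu\le1 .
\label{main}
\end{equation}
Wherever $\theta\le c$, we also have}
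\begin{equation}
\left|\frac{d\ln g(\mu)}{d\ln\mu}-\frac{d\ln G(\mu/\alpha)}{d\ln\mu}\right|\le C\sqrt\theta .
\label{mainbeta}
\end{equation}

To prove this we first obtain two inequalities for $\Phi$. We use them to bound the partition function from below, and then from above with a source. The two bounds agree closely enough to determine $E(t)$.

\step{The determinant to second order.}
Define $\Pi_L$ by $\Phi(a)=-\frac12(a,\Pi_La)+O(a^3)$. We allow $a$ to be complex in this step, with $(\cdot,\cdot)$ bilinear. We claim that, for all $a$,
\begin{equation}
\Phi(a)+\tfrac12{\rm Re}\,(a,\Pi_La)\le C\sum_\ell\tilde a_\ell^{5/2},
\qquad \tilde a_\ell=|a_\ell|\,e^{|{\rm Im}\,a_\ell|},
\label{second}
\end{equation}
where $\ell$ runs over the links. The method is that of regularized determinants~\cite{simon}.

Put $W=H_a-H_0$. Every complex $\lambda$ satisfies $\ln|1+\lambda|\le{\rm Re}(\lambda-\lambda^2/2)+C|\lambda|^{5/2}$. Sum this over the eigenvalues of $WS$, and use Weyl's inequality $\sum|\lambda|^q\le\Tr|WS|^q$. This gives
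\begin{equation}
\Phi(a)\le{\rm Re}\,\Tr\big[WS-\tfrac12(WS)^2\big]+C\,\Tr|WS|^{5/2}.
\end{equation}
The Kato--Seiler--Simon inequality~\cite{simon} states that
\[
\Tr|f(x)h(k)|^q\le\sum_x|f(x)|^q\;V^{-1}\sum_k|h(k)|^q\qquad(q\ge2).
\]
Now $WS$ is a sum of six terms of the form $f(x)|S|$ times a unitary matrix, with $|f|\le\tilde a$. The multiplier $|S|$ has only $1/|k|$ singularities, so in three dimensions $V^{-1}\sum_k|S|^q\le C$ for $q=2$ and $q=5/2$. Hence $\Tr|WS|^{5/2}\le C\sum\tilde a^{5/2}$.

Next write $W=W_1+W_2$, with $W_1$ linear in $a$. The entries of $W_2$ are at most $C\tilde a^{3/2}$. Replacing $W$ by $W_1$ in $\Tr(WS)^2$ changes it by $\Tr[(W+W_1)SW_2S]$. This is at most $C\sum\tilde a^{5/2}$ in modulus, because $\sum_y|S(x,y)|^2\le C$ and $\tilde a_\ell\tilde a_{\ell'}^{3/2}\le\tilde a_\ell^{5/2}+\tilde a_{\ell'}^{5/2}$. Finally, since $S$ is real and symmetric, $\Tr WS$ is a sum of terms $\cos a_\ell-1$ with bounded coefficients. Replacing these by $-a_\ell^2/2$ makes an error of the same size. The remaining terms are quadratic and equal $-\frac12(a,\Pi_La)$, which proves (\ref{second}).

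\step{Reflection of the determinant.}
Inequality (\ref{second}) is useless when $a$ is large, as it can be even for a weak field strength of long wavelength. We therefore localize it.

Divide the lattice into blocks $B$ of $R^3$ sites, with $R\le L/2$ a power of two. Define $a^B$ by keeping $a$ on the links inside $B$, extending it to the other blocks by repeated mirror reflection, and putting zero on all links between blocks. We claim that, for real $a$,
\begin{equation}
\Phi(a)\le\frac{R^3}{V}\sum_B\Phi(a^B),\qquad\quad \Phi(a)\le0 .
\label{chess}
\end{equation}
The second inequality is the case $R=1$ of the first. It is the diamagnetic inequality~\cite{bfs}, and it implies $\Pi_L\ge0$. The proof is a determinant version of Lieb's flux-phase argument~\cite{lieb}, combined with a chessboard estimate~\cite{fils}.

Replace $H$ by $H+im$ in the definition of $\Phi$, and let $m\to0$ at the end. Cut the torus into two halves by a pair of parallel planes between sites. Let $H_\pm$ be the operators of the halves, and let $h_\pm$ be the restriction of $\frac12(H_\pm+im)^{-1}$ to the boundary sites. The cut links form a diagonal unitary matrix $U$, and
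\[
\det(H_a+im)=\det(H_++im)\,\det(H_-+im)\,\det(1-h_+Uh_-U^\dagger).
\]
The Cauchy--Binet formula and Schwarz's inequality give
\[
|\det(1-h_+Uh_-U^\dagger)|^2\le\det(1+h_+h_+^\dagger)\,\det(1+h_-h_-^\dagger).
\]
If $U=1$ and $H_-$ is minus the mirror image of $H_+$, then $h_-=-h_+^\dagger$. The modulus of the full determinant is then $|\det(H_++im)|^2\det(1+h_+h_+^\dagger)$. The signs of this reflected operator again have product $-1$ round each plaquette and each winding line; for lines crossing the cut we use that $L/2$ is even. It follows that
\begin{equation}
\Phi(a)\le\tfrac12\big[\Phi(a^+)+\Phi(a^-)\big],
\label{refl}
\end{equation}
where $a^\pm$ equals $a$ on one half, is its mirror image on the other, and vanishes on the cut links.

Now slice the lattice into $M=L/R$ slabs. Consider all fields in which each slab carries one of the $M$ slab configurations of $a$, or a mirror image of one, with arbitrary links between slabs. For a slab configuration $y$, let $y^\infty$ be the field in which $y$ alternates with its mirror image, with zero links between slabs. For a field with slabs $y_1,\dots,y_M$, call $\Phi-M^{-1}\sum_j\Phi(y_j^\infty)$ its excess.

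The excess attains a maximum, and it also satisfies (\ref{refl}). So both reflections of a maximizer are maximizers. Reflecting at the end of an alternating run of slabs doubles the length of the run. Starting from one slab, we reach a maximizer of the form $y^\infty$ in $\log_2M$ steps. Its excess is zero, so $\Phi(a)\le M^{-1}\sum_j\Phi(y_j^\infty)$. Repeating this in the other two directions proves (\ref{chess}).

\step{The one-loop kernel.}
Write $\hat p_i=2\sin(p_i/2)$, and take Fourier transforms with respect to the midpoints of links. By gauge invariance $\Pi_L(p)$ is transverse to $\hat p$. Its kernel consists of a contact term and products of two propagators.

As $L\to\infty$, $S$ converges in $\ell^2$ to the infinite-lattice propagator, which obeys $|S(x,y)|\le C(1+|x-y|)^{-2}$. Hence $\Pi_L(p)$ converges uniformly to a bounded matrix $\Pi(p)$, and
\begin{equation}
\|\Pi(p)-\Pi(p')\|\le C\tau\ln(1/\tau)\qquad\mbox{for }|p-p'|\le\tau\le\tfrac12 .
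\label{modulus}
\end{equation}
Continuity and transversality imply $\Pi(0)=0$.

Two staggered fields are equivalent to one naive two-component fermion. With $\hat S(k)=(\sum_i\gamma_i\sin k_i)^{-1}$ and $\int_k=\int d^3k/(2\pi)^3$, we therefore have
\[
\Pi_{ij}(p)=\tfrac12\int_k\cos k_i\cos k_j\,\Big\{\tr\big[\gamma_i\hat S(k+\tfrac p2)\gamma_j\hat S(k-\tfrac p2)\big]-(p=0)\Big\}.
\]
Each of the eight poles of $\hat S$ contributes the continuum value $|p|/16$ to the transverse eigenvalues. At distance $k>|p|$ from a pole, the subtracted integrand differs from its continuum form by $O(p^2/k^2)$. The region $k<|p|$ contributes a difference $O(|p|^3)$, and the region far from the poles contributes $O(p^2)$. Both transverse eigenvalues of $\Pi(p)$ are thus
\begin{equation}
\tfrac14|p|\,\big[1+O(|p|)\big].
\label{smallp}
\end{equation}

For $|s|\le\frac14$ and $t\ge0$ define
\begin{equation}
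f_s=\tfrac12\int_p\tr\ln\Big[1+\frac{\Pi(p)}{b\,\hat p^2}-s\,w(p)\Big],\qquad w(p)=e^{-2t\hat p^2}.
\label{fs}
\end{equation}
Here and below $\tr$ runs over the two transverse directions.

\step{Lower bound on the partition function.}
Let $\av{\cdot}_0$ be the Maxwell average on $X$, and put $Z=\av{e^{n\Phi}}_0$. Let $\av{\cdot}_*$ be the Gaussian average with inverse covariance $n(b\hat p^2+\Pi_L)$. Then
\[
Z=Z_*\av{e^{n\,u_a(1)}}_*,\qquad
u_a(z)=\Phi(za)+\tfrac12{\rm Re}\,z^2\,(a,\Pi_La),
\]
where $Z_*=\av{e^{-n(a,\Pi_La)/2}}_0$ and $V^{-1}\ln Z_*\to-f_0$ as $L\to\infty$.

We need a lower bound on $u_a$, although $u_a=-\infty$ whenever there is a zero mode. We obtain one from subharmonicity, a device familiar from the theory of Lyapunov exponents~\cite{herman}. The function $u_a(z)$ is subharmonic in $z$ and vanishes at $z=0$. By (\ref{second}), on the disc $|z|\le2$ it is at most
\[
B_a=C\sum_\ell|a_\ell|^{5/2}e^{5|a_\ell|}.
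\]
Each $a_\ell$ has variance at most $V^{-1}\sum_{p\ne0}(\beta\hat p^2)^{-1}\le C/n$. Therefore $\av{B_a}_*\le CVn^{-5/4}$.

Slit the disc along $J=[1-1/n,1]$, and let $\omega$ be the harmonic measure of the slit disc seen from the origin. The Green potential of the uniform probability measure on $J$ is at least $\ln2$ at the origin and at most $C\ln n$ on $J$. By the maximum principle, $\omega(J)\ge c/\ln n$.

The sub-mean-value inequality gives $0\le\int_Ju_a\,d\omega+B_a$. Averaging over $a$, we find one real $z\in J$ such that
\[
\av{u_a(z)}_*\ge-CVn^{-5/4}\ln n .
\]
Change variables $a\to za$ in $Z$, and apply Jensen's inequality:
\[
\ln(Z/Z_*)\ge n\av{u_a(z)}_*+\dim X\,\big[\ln z+\tfrac12(1-z^2)\big]\ge-CVn^{-1/4}\ln n .
\]
For all large $L$ we conclude that
\begin{equation}
\ln Z\ge-V(f_0+C\delta).
\label{lower}
\end{equation}

\step{Upper bound, with a source.}
Choose the block size so that $\frac12n^{1/17}<R\le n^{1/17}$. Then $(\ln R)/R\le C\delta$. Let $F_B$ be the field strength on the plaquettes inside $B$, and let $Y$ be the space of such fields, of dimension less than $2R^3$. By gauge invariance $\Phi(a^B)$ depends only on $F_B$.

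On the block $\{0,\dots,R-1\}^3$ the link fields are spanned by the orthogonal modes
\begin{equation}
a_i(x)=v_i\sin[p_i(x_i+1)]\prod_{j\ne i}\cos[p_j(x_j+\tfrac12)],\qquad
p\in\frac\pi R\{0,\dots,R-1\}^3 .
\label{modes}
\end{equation}
The same formula, used for all $x$, gives the mirror extension. By reflection symmetry $\Pi_L$ acts on $v$ as the matrix $\Pi_L(p)$, while $\Delta$ acts as $-\hat p^2$. We can choose the gauge $v\perp\hat p$. The potential in the block then has norm at most $CR\|F_B\|$.

Put $Q(F_B)=(R^3/V)(a^B,\Pi_La^B)$. Call $B$ small if $\beta\|F_B\|^2\le C_1R^3$, with $C_1$ fixed below. For a small block, (\ref{second}) gives
\[
n\frac{R^3}V\Phi(a^B)+\frac n2Q\le Cn\,(R\|F_B\|)^{5/2}\le Cn^{-1/4}R^{25/4}\le CR^2 .
\]
For the other blocks we use $\Phi(a^B)\le0$. Let $\chi_B$ be $1$ if $B$ is not small, and $0$ otherwise. Then (\ref{chess}) yields
\begin{equation}
e^{n\Phi(a)}\le\prod_B\big[e^{-nQ(F_B)/2+CR^2}+\chi_B\big].
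\label{product}
\end{equation}
As a source we take $O_B=\frac12s\beta\|e^{t\Delta}F^B\|_B^2$, where $F^B=da^B$ and the norm runs over the plaquettes inside $B$. This too depends only on $F_B$, and $O_B\le\beta\|F_B\|^2/8$.

The blocks are still correlated by the Maxwell measure. In that measure $F$ is white noise of variance $1/\beta$ on the space of curls. Let $\Gamma$ be the restriction map from this space to $\bigoplus_BY$. The fields $F_B$ then have joint covariance $\Gamma\Gamma^\dagger/\beta$, with the following properties.

First, $\Gamma\Gamma^\dagger\le1$. Second, at most $6V/R$ of its eigenvalues differ from $1$, since at most that many plaquettes lie in no block. Third, $\Gamma\Gamma^\dagger\ge c/R^2$. To see this, give each block the potential chosen above, and put zero on the links between blocks. The curl of this field defines a right inverse of $\Gamma$ of norm at most $CR$.

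Hence the joint density of the $F_B$ is at most $\det(\Gamma\Gamma^\dagger)^{-1/2}\le e^{CV\delta}$ times that of independent white noises on $Y$. We denote the average over one such noise by $\av{\cdot}_Y$.

It remains to integrate over one block. In the basis (\ref{modes}),
\begin{equation}
\av{e^{-nQ/2+O_B}}_Y=\prod_{\rm modes}\Big[1+\frac{\lambda}{b\,\hat p^2}-s\,w(p)\Big]^{-1/2},
\label{oneblock}
\end{equation}
where $\lambda$ is the eigenvalue of $\Pi_L(p)$ on the mode. This product is at least $e^{-CR^3}$. The large fields contribute
\[
\av{\chi_Be^{O_B}}_Y\le e^{-C_1R^3/8}\av{e^{\beta\|F_B\|^2/4}}_Y\le e^{-(C_1/8-1)R^3}.
\]
We fix $C_1$ so that this is smaller than (\ref{oneblock}).

For large $L$, the logarithm of (\ref{oneblock}) is a Riemann sum for $-R^3f_s$. The $O(R^2)$ modes with some $p_i=0$ each contribute at most a constant. The layer of the integral in which some $|p_i|<\pi/R$ contributes $O(1/R)$ to $f_s$. On the remaining cells, (\ref{modulus}) and (\ref{smallp}) show that the integrand varies by at most $C\ln R/(Rp^2)$, plus a multiple of the variation of $w$. The first term is integrable. The second contributes $O(1/R)$ for every $t$, because $w\le1$ is monotone in each $|p_i|$.

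Thus (\ref{oneblock}) is at most $\exp[-R^3(f_s-C\delta)]$. Multiplying over the blocks gives
\begin{equation}
Z\,\big\langle e^{\sum_BO_B}\big\rangle\le\exp[-V(f_s-C\delta)].
\label{upper}
\end{equation}

\step{The running coupling.}
Put $E_R(t)=R^{-3}\av{\|e^{t\Delta}F^B\|_B^2}$, which is the same for every block. Divide (\ref{upper}) by the bound (\ref{lower}) on $Z$, and use Jensen's inequality. Then use $-\ln(1-y)\le y+y^2$, valid for $|y|\le\frac14$. We obtain
\begin{equation}
\tfrac12s\beta E_R(t)\le f_0-f_s+C\delta\le\tfrac12sI(t)+s^2\!\int_pw^2+C\delta ,
\label{compare}
\end{equation}
where
\[
I(t)=\int_pw(p)\,\tr\Big[1+\frac{\Pi(p)}{b\,\hat p^2}\Big]^{-1}.
\]

At $t=0$ we have $E_R=(1-1/R)^2E$, so (\ref{compare}) with $s=\frac14$ gives $\beta E(0)\le C$. For $\mu\le1$ we have $\int_pw^2\le C\mu^3$. Taking $s=\pm\frac14(\delta/\mu^3)^{1/2}$, which is allowed in the range of (\ref{main}), we find
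\[
|\beta E_R(t)-I(t)|\le C(\delta\mu^3)^{1/2}.
\]

We now remove the blocks. The fields $F^B$ and $F$ agree inside $B$. Elsewhere each component of $F^B$ is zero or, up to sign, a component of $F$. The heat kernel has weight at most $Ct/r^2$ beyond distance $r$. So at distance $r$ from the boundary of $B$, the mean squares of $e^{t\Delta}F^B$ and $e^{t\Delta}F$ differ by at most $CE(0)\min(1,t/r^2)$. Averaging over the block gives $\beta|E_R-E|\le C\sqrt t/R\le C\delta/\mu$. Therefore
\begin{equation}
|\beta E(t)-I(t)|\le C\mu^4(\delta/\mu^5)^{1/2}.
\label{final}
\end{equation}

By (\ref{smallp}) and $b=2/\alpha$,
\[
I(t)=\frac{1+O(\mu)}{\pi^2}\int_0^\infty\frac{8p^3e^{-p^2/\mu^2}}{8p+\alpha}\,dp
=\frac{4\mu^4}{\pi^2\alpha}\,G(\mu/\alpha)\,\big[1+O(\mu)\big].
\]
The leading expression is at least $c\mu^4$, since $G(x)\ge c/(1+x)$ and $\alpha,\mu\le1$. Inserting this and (\ref{final}) in (\ref{gdef}) proves (\ref{main}).

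Finally, $E(t)$ is convex, being a positive superposition of the functions $e^{-2t\hat p^2}$. Its derivative lies between its backward and forward difference quotients. The comparison function $E_\infty(t)=4\mu^4G(\mu/\alpha)/(\pi^2N)$ satisfies $t^2E_\infty''\le CE_\infty$. Taking difference quotients with step $t\sqrt\theta$, and using (\ref{main}), proves (\ref{mainbeta}).

\medskip
We can now read off the flow. For large $x$, $G(x)\simeq\sqrt\pi/(16x)$, so $g\simeq\sqrt\pi\,e^2/2\mu$. This is the approach to the trivial ultraviolet fixed point. For small $x$, $G(x)=1-6\sqrt\pi\,x+O(x^2)$. Hence {\it for every tolerance $\kappa>0$ there are constants $C_\kappa$ and $c_\kappa$ such that}
\begin{equation}
\Big|\frac{Ng}8-1\Big|\le\kappa,\qquad\Big|\frac{d\ln g}{d\ln\mu}\Big|\le\kappa
\qquad\mbox{\it for}\quad C_\kappa N^{-1/90}\le\mu\le c_\kappa\alpha .
\label{plateau}
\end{equation}
This is the quasi-fixed point. At fixed $\alpha$ the coupling `walks', in the sense of technicolour models~\cite{walk}, over a number of decades that grows like $\ln N$. No assumption has been made about mass generation at lower momenta.

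The effect is not a lattice artefact. Choose $\alpha=N^{-1/200}$. Then $\theta\to0$ throughout $N^{-1/100}\le\mu\le N^{-1/400}$. This range lies far below the lattice cutoff, and it contains the ultraviolet regime, the crossover and the plateau.

It is useful to compare this with earlier work. The plateau value divided by $\pi^2$ is $8/(\pi^2N)$, the leading term of the fixed point found by AM. For the gauge-invariant coupling, however, two features of their picture change. No infrared cutoff is needed. Also, the plateau lies at $\mu\ll\alpha$, whereas at $\mu\simeq\alpha$ the logarithmic slope is of order one. The function $G$ itself is the known formal answer~\cite{ap,ghm}; the new content is the comparison (\ref{main}), (\ref{mainbeta}) with the exact theory.

The nearest rigorous results we know concern other regimes. They are the $1/N$ expansion of massive spin models~\cite{kup}, ultraviolet stability of $QED_3$~\cite{dimock}, and staggered fermions at infinite coupling~\cite{ss}. Goller and Porta~\cite{gp} used reflection positivity to prove stability of the $\pi$-flux phase with a $\mathbb Z_2$ gauge field. There every flux excitation costs a finite energy. Here the gauge field is continuous and gapless, and its small fluctuations have to be determined.

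\section{The (normal phase) resistivity of $QED_3$ as a lower bound on the coupling}

AM connected the resistivity with the photon propagator by an approximate argument. We now derive an exact relation between the two. It is an inequality, and it holds at every momentum.

In the model of ref.~\cite{dm} the fermions form two families. They have the same electric charge and opposite charges under the statistical field $a$. Let $\varphi(a)$ be the partition function of the first family on a finite lattice. We assume only that $\varphi$ is a non-zero polynomial in the variables $e^{\pm ia_\ell}$, and that $\varphi(-a)=\varphi(a)^*$ for real $a$. In an electromagnetic potential ${\cal A}\in X$, the partition function is then
\begin{equation}
{\cal Z}({\cal A})=\int_Xda\;e^{-(a,Ka)/2}\,\varphi(a+{\cal A})\,\varphi(a-{\cal A})^* .
\label{ZA}
\end{equation}
The bare kernel $K$ may be any positive definite matrix on $X$.

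For even $n$, the theory (\ref{weight}) has this form, with $\varphi=(\det H_a)^{n/2}$ and $K=\beta\hat p^2$. So does any tight-binding band with real hopping amplitudes, in discretized imaginary time, at any temperature and chemical potential. The reason is that its fermion matrix is real at $a=0$. The positivity of the weight at ${\cal A}=0$ is the same as in $QCD$ at finite isospin density~\cite{akw}.

Let $D$ be the exact propagator of $a$, that is, its covariance at ${\cal A}=0$. Define the exact electromagnetic response by
\[
({\cal A},\Pi^{\rm em}{\cal A})=-\frac{d^2}{d\lambda^2}\ln{\cal Z}(\lambda{\cal A})\Big|_{\lambda=0}.
\]
We claim that, as matrices on $X$,
\begin{equation}
D^{-1}\le K+\Pi^{\rm em}.
\label{unc}
\end{equation}

To prove it, regard $\Psi(a)=e^{-(a,Ka)/4}\varphi(a)$ as a wave function on $X$, with momentum operator $P=-i\partial/\partial a$. It is smooth and decays rapidly. The covariance of $a$ in this state is $D$. Since $K$ is a quadratic form,
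\[
e^{-({\cal A},K{\cal A})/2}\,{\cal Z}({\cal A})=\int da\,\Psi(a-{\cal A})^*\,\Psi(a+{\cal A})=\av{\Psi|e^{2i({\cal A},P)}|\Psi}.
\]
Differentiating the logarithm twice gives
\[
({\cal A},(K+\Pi^{\rm em}){\cal A})=4\,{\rm Var}\,({\cal A},P).
\]
Heisenberg's uncertainty relation for $(v,a)$ and $({\cal A},P)$ therefore reads
\[
(v,Dv)\,({\cal A},(K+\Pi^{\rm em}){\cal A})\ge(v,{\cal A})^2 .
\]
The choice $v=D^{-1}{\cal A}$ proves (\ref{unc}).

The argument belongs to the same family as the Cram\'er--Rao and Mermin--Wagner~\cite{mw} inequalities. It bounds the effective charge from below, while L\"uscher's inequality for lattice $QED$~\cite{lue} bounds it from above.

Consider first the relativistic theory at zero temperature. Let $\sigma(p)$ be the largest eigenvalue of $\Pi^{\rm em}(p)/|\hat p|$. For $p$ along the time axis this is the conductivity at imaginary frequency, in units where $\hbar$ and the electric charge are $1$. For free Dirac fermions it tends to $N/8$ at small $p$. In a superconductor it diverges as $1/|p|$. Inequality (\ref{unc}) gives
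\begin{equation}
|\hat p|\,D(p)\ge\frac1{|\hat p|/e^2+\sigma(p)} .
\label{point}
\end{equation}

Call the phase normal if there are finite $\sigma_0>0$ and $p_0>0$ such that $\sigma(p)\le\sigma_0$ for $0<|p|<p_0$ and all large $L$. We have $E(t)=V^{-1}\sum_pw(p)\,\hat p^2\,\tr D(p)$, with every term positive. Keep the terms with $|p|<p_0$, insert (\ref{point}), and let first $L\to\infty$ and then $\mu\to0$. The result is
\begin{equation}
\liminf_{\mu\to0}\ \liminf_{L\to\infty}\ g(\mu)\ \ge\ \frac1{\sigma_0}.
\label{rho}
\end{equation}
{\it In a normal phase the infrared coupling is at least as large as the resistivity bound $1/\sigma_0$.} No large parameter has been used. In particular, the theory cannot flow to free Dirac fermions with vanishing gauge coupling, since their conductivity is finite.

Suppose the infrared limit is conformal, so that $g\to g_*$ and $\sigma(p)\to\sigma_*$. The topological current $\epsilon_{ijk}\partial_ja_k/2\pi$ has conductivity $\sigma_{\rm top}=g_*/4\pi^2$. Then (\ref{rho}) becomes
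\begin{equation}
\sigma_*\,\sigma_{\rm top}\ge\frac1{4\pi^2}.
\label{cft}
\end{equation}
This constrains the product of the flavour and topological current central charges. In the $1/N$ expansion their first corrections are equal and opposite~\cite{gtk}, and (\ref{cft}) is saturated up to relative order $1/N^2$. The constant therefore cannot be improved within that expansion.

With a Fermi surface, (\ref{unc}) applies at each momentum and Matsubara frequency. Suppose the static transverse response is at most $\chi q^2$ at small $q$, as in a metal with finite orbital susceptibility. With the Maxwell kernel, the static transverse propagator is then at least $[(\beta+\chi)q^2]^{-1}$. The unscreened magnetic interaction, which is the perturbative source of non-Fermi-liquid behaviour~\cite{hnp}, is thus present in the exact theory in any such metal.

\section{Conclusions and Outlook}

We have proved that massless $QED_3$ with sufficiently many flavours has a quasi-fixed point, as AM proposed. The exact gauge-invariant coupling obeys (\ref{main}) and (\ref{mainbeta}) in arbitrarily large volumes, and it walks at $8/N$ throughout the range (\ref{plateau}). At lower momenta, and also for small $N$, inequality (\ref{rho}) prevents the coupling from vanishing as long as the conductivity stays finite.

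These results have definite limits. We have not proved that $g(\mu)$ has a limit as $\mu\to0$, nor that the phase is normal there. Our exponents are not optimized and our constants are not evaluated, so (\ref{main}) gives no numerical information at $N=2$. Inequality (\ref{unc}) concerns imaginary frequencies. It does not determine the dc resistivity at finite temperature, and we make no claim about its linearity in $T$.

The natural next step is to turn the quasi-fixed point into a true one. Our argument uses a single block size, and its error comes from fluctuations on all shorter scales. Reaching arbitrarily low momenta would require removing those fluctuations scale by scale. Inequalities (\ref{second}) and (\ref{chess}) hold for all real gauge fields and all volumes, and may be useful in such an iteration.

\end{document}
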